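\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\ul}{\underline}
\newcommand{\dd}{{\underline{d}}}
\newcommand{\BA}{{\mathbb A}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BT}{{\mathbb T}}
\newcommand{\bC}{{\mathbf C}}
\newcommand{\bN}{{\mathbf N}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bp}{{\mathbf p}}
\newcommand{\bq}{{\mathbf q}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CQ}{{\mathcal Q}}
\newcommand{\CW}{{\mathcal W}}
\newcommand{\fE}{{\mathfrak E}}
\newcommand{\fG}{{\mathfrak G}}
\newcommand{\fQ}{{\mathfrak Q}}
\newcommand{\fU}{{\mathfrak U}}
\newcommand{\fV}{{\mathfrak V}}
\newcommand{\fe}{{\mathfrak e}}
\newcommand{\ff}{{\mathfrak f}}
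\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fv}{{\mathfrak v}}
\newcommand{\fgl}{{\mathfrak{gl}}}
\newcommand{\uE}{{\underline{E}}{}}
\newcommand{\uU}{{\underline{\mathfrak U}}{}}
\newcommand{\uG}{{\underline{\mathfrak G}}{}}
\newcommand{\uV}{{\underline{\mathfrak V}}{}}
\newcommand{\pV}{{}'V}
\newcommand{\iso}{\stackrel{\sim}{\longrightarrow}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\eu}{eu}

\begin{document}

\title{A short computation of the cohomology rings of Laumon spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feigin, Finkelberg, Frenkel and Rybnikov identified the equivariant cohomology
of the Laumon spaces of based quasiflags with an integral form of the universal
dual Verma module over $\fgl_n$, and each cohomology ring with a quotient of
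the Gelfand-Tsetlin algebra. We give a short self-contained proof of this
theorem over the polynomial ring of equivariant parameters. It uses neither the
characters of the tangent spaces nor a decomposition of the diagonal.
Generation of the cohomology by tautological classes becomes a corollary.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Cohomology of Laumon spaces}
The Laumon space $\fQ_\dd$ is a smooth partial compactification of the space
of based maps of degree $\dd$ from $\mathbb P^1$ to the flag variety of $GL_n$,
see~\cite{la1,la2}. It carries an action of a torus $\BT$ of rank $n+1$.
The main theorem of~\cite{fffr} (Theorem~3.5 together with Lemma~3.2 and
Corollary~3.7 there) describes the {\em nonlocalized} cohomology
$\pV=\bigoplus_\dd H^\bullet_\BT(\fQ_\dd)$. Kuznetsov's correspondences make
$\pV$ a module over an integral form $\uU$ of $U(\fgl_n)$. This module is the
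universal dual Verma module $\uV^*$, and the units $1_\dd$ of the cohomology
rings are the components $\fv_\dd$ of the Whittaker vector. Finally,
$$H^\bullet_\BT(\fQ_\dd)\simeq\uG/\Ann(\fv_\dd)$$
as algebras, where $\uG\subset\uU$ is the Gelfand-Tsetlin subalgebra.
This note gives a simpler proof of all these statements (Theorem~\ref{main}).
We do not discuss the localized variants for global Laumon spaces and for
$K$-theory, which are also treated in~\cite{fffr}.

The original proof has four ingredients:

(i) the relations and the matrix coefficients of the Chevalley generators,
obtained by the method of~\cite{bf} and compared with the Gelfand-Tsetlin
formulas;

(ii) the results of~\cite{fk} on the correspondences for nonsimple roots;

(iii) the theorem of Kostant--Wallach and Tarasov on the restriction of
Gelfand-Tsetlin functions to Hessenberg matrices, applied to a filtered
Whittaker module;

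(iv) generation of the cohomology by tautological classes, deduced from a
decomposition of the diagonal of the compact Laumon space and from the
surjectivity of the restriction to $\fQ_\dd$.

Among later works, H.~Nakajima~\cite{na} identifies the standard modules of
handsaw quiver varieties with Verma modules over finite $W$-algebras, using
graded quiver varieties and the results of Brundan and Kleshchev.
C.~Shen~\cite{sh1} identifies the nonlocalized $K$-theory of Laumon spaces with
a dual Verma module, starting from the known action of the quantum group and
using a triangularity property of the PBW basis. Both of these results concern
the module structure.

\subsection{Gelfand-Tsetlin algebra}
Once $\uU$ acts on $\pV$, the inclusions
$$\uG\cdot1_\dd\ \subset\ \pV_\dd\ \subset\ \uV^*_\dd$$
are formal. So it is enough to compare the two ends, and (iv) is not needed;
we recover it in Corollary~\ref{taut}. To compare the ends we set the
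equivariant parameters to zero. The generators of $\uG$ then become vector
fields on the space of strictly upper triangular matrices, and all we need is
that their values at the Jordan block are the matrix units. This computation,
formula~\eqref{units}, replaces (iii).

\subsection{Correspondences}
The action of $\uU$ comes from one geometric fact: the linear maps between the
fibers of a quasiflag at a point can be deformed freely (Lemma~\ref{subm}).
Hence the correspondence of every root, simple or not, is a transversal zero
locus in a product of projective bundles. Its matrix coefficients can be read
off at once, because the tangent spaces of $\fQ_\dd$ cancel out.
Two commutator computations and a dimension count then replace (i) and (ii).

Besides the smoothness of Laumon spaces we use only general results:
the Bia{\l}ynicki-Birula decomposition, the localization theorem, and the basic
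properties of $U(\fgl_n)$.

\subsection{Acknowledgments}
Several ideas below are borrowed. The reduction modulo the equivariant
parameters, under which the Whittaker vector becomes evaluation at a principal
nilpotent, is taken from the proof of Lemma~3.2 of~\cite{fffr}. The relation
between the units and the Whittaker vector is due to A.~Braverman~\cite{b}.
Our vector fields are the Gelfand-Zeitlin fields of B.~Kostant and N.~Wallach,
and~\eqref{units} is an infinitesimal form of their
Example~3.15 in~\cite{kw}. The description of Hecke correspondences as zero
loci in projective bundles is well known; for Quot schemes of torsion quotients
on curves see A.~Marian and A.~Negu\c{t}~\cite{mn}. A.~Kaushik~\cite{ka}
studies smooth correspondences attached to iterated commutators for flags of
such quotients. The gluing in Lemma~\ref{subm} is a variant of the usual
argument for unobstructedness of quasiflags, cf.~\cite[2.2]{sh2}.
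The formulas for the Chevalley generators are those of Gelfand and Tsetlin,
written as difference operators as in~\cite{gkl}, and checking their commutator
by residues is standard.

\section{Local Laumon spaces}

\subsection{Laumon spaces}
Let $\bC$ be the projective line with coordinate $z$, let
$\BA=\bC\setminus\infty$, and let $W=\BC w_1\oplus\ldots\oplus\BC w_n$.
A {\em quasiflag} of degree $\dd=(d_1,\ldots,d_{n-1})$ is a chain of subsheaves
$$0=\CW_0\subset\CW_1\subset\ldots\subset\CW_n=W\otimes\CO_\bC,\qquad
\operatorname{rk}\CW_k=k,\quad\deg\CW_k=-d_k.$$
It is {\em based} if each $\CW_k$ is a subbundle near $\infty$, with fiber
$\langle w_1,\ldots,w_k\rangle$ at $\infty$. The moduli scheme $\CQ_\dd$ of
quasiflags is projective and smooth~\cite[2.10]{la1}. The based ones form a
locally closed subscheme $\fQ_\dd$. It is smooth too, being a fiber of a
$GL_n$-equivariant map from an open part of $\CQ_\dd$ to the flag variety.

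Let $\BT$ be the product of the diagonal torus of $GL(W)$ and of the group
$\BC^*$ of dilations of $\bC$. Write $x_a$ for the weight of $w_a$, and $\hbar$
for the weight of $T_0\bC$. We put
$$R=H^\bullet_\BT(pt)=\BC[x_1,\ldots,x_n,\hbar],\qquad
K=\operatorname{Frac}R,\qquad\fm=(x_1,\ldots,x_n,\hbar)\subset R.$$
(Passing to a finite cover of $\BT$, as in~\cite{fffr}, does not change
cohomology with complex coefficients.) For $1\le i<j\le n$ let $\alpha_{ij}$ be
the degree whose $k$-th entry is $1$ for $i\le k<j$, and $0$ otherwise.

\subsection{Fixed points}
\label{fixed}
An {\em array} is a collection $p=(p_{ka})_{1\le a\le k\le n}$ of the form
$p_{ka}=x_a-d_{ka}\hbar$, with integers $d_{ka}$ and $d_{na}=0$.
Its $k$-th {\em row} is $(p_{k1},\ldots,p_{kk})$. We call it a {\em pattern}
if $d_{ka}\ge d_{k+1,a}$ for all $a\le k<n$.

A $\BT$-fixed based quasiflag splits along the lines $\BC w_a$ and consists of
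subbundles away from $0$. So it has the form
$$\CW_k=\bigoplus_{a\le k}\CO_\bC(-d_{ka}\cdot0)\,w_a$$
for a unique pattern $p$, and $d_k=\sum_ad_{ka}$. The weights of the fiber
$\CW_k|_0$ are the entries of the $k$-th row; they are pairwise distinct.
The formula $\dd=\sum_{a<j}(d_{j-1,a}-d_{ja})\alpha_{aj}$ gives a bijection
between the patterns of degree $\dd$ and the ways of writing $\dd$ as an
unordered sum of the $\alpha_{aj}$.

\subsection{Equivariant cohomology}
Put $\pV_\dd=H^\bullet_\BT(\fQ_\dd)$ and $V_\dd=\pV_\dd\otimes_RK$.
Let $\pV$ and $V$ be their direct sums over all $\dd$. Since $\fQ_0$ is a
point, $\pV_0=R$.

We recall why $\pV_\dd$ is free over $R$. The embedding
$\Lambda^k\CW_k\to\Lambda^kW\otimes\CO_\bC$ is given by a $\Lambda^kW$-valued
polynomial of degree at most $d_k$, defined up to a scalar. A quasiflag is
based iff these polynomials can be scaled to have leading terms
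$z^{d_k}w_1\wedge\ldots\wedge w_k$. As $\CQ_\dd$ is projective, the lower
coefficients define a proper equivariant map from $\fQ_\dd$ to a vector space,
which the dilations contract to the origin. Hence there is a cocharacter of
$\BT$ with finitely many fixed points in $\fQ_\dd$, under which every point of
$\fQ_\dd$ has a limit in $\fQ_\dd$. For such an action on a smooth
quasiprojective variety the attracting sets form a paving by affine
spaces~\cite{bb}. So $\fQ_\dd$ has no odd cohomology, and $\pV_\dd$ is free.
In particular, $\pV\subset V$.

By the localization theorem~\cite{ab}, restriction to the fixed points
identifies the algebra $V_\dd$ with the algebra of $K$-valued functions on the
patterns of degree $\dd$. For an equivariant map $\pi:Z\to Q$ of smooth
varieties with finitely many fixed points we have
\begin{equation}
\label{push}
(\pi_*\phi)(p)=\sum_{c\in Z^\BT,\ \pi(c)=p}
\frac{\eu(T_pQ)}{\eu(T_cZ)}\,\phi(c),
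\end{equation}
where $\eu$ is the product of the weights. This is a theorem when $\pi$ is
proper, and the definition of $\pi_*$ on localized cohomology otherwise.

\subsection{Fibers of a quasiflag}
Let $F_1\to\ldots\to F_n$ be the tautological chain of vector bundles on
$\fQ_\dd\times\BA$; the fiber of $F_k$ at $(\CW_\bullet,y)$ is $\CW_k|_y$.
Let $\widetilde Q\to\fQ_\dd\times\BA$ be the principal bundle of bases in all
of $F_1,\ldots,F_n$. Writing the maps of the chain in these bases, we get a
morphism
$$\mu:\ \widetilde Q\to\bN:=\bigoplus_{k=1}^{n-1}\Hom(\BC^k,\BC^{k+1}).$$

\begin{lem}
\label{subm}
The morphism $\mu$ is a submersion.
\end{lem}

\begin{proof}
Fix a point of $\widetilde Q$ over $(\CW_\bullet,y)$, and a vector
$(\psi_k)\in\bN$. Choose an affine neighbourhood $U\subset\BA$ of $y$ such that
the bases extend to trivializations of the $\CW_k$ on $U$, and the $\CW_k$ are
subbundles on $U\setminus y$. The inclusions $\CW_k\to\CW_{k+1}$ become
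matrices $\beta_k$ of functions on $U$. Deform them to $\beta_k+\epsilon\psi_k$,
where $\epsilon^2=0$.

On $U\setminus y$ each $\beta_k$ has a left inverse. So, starting from $h_1=0$,
we can solve the equations $h_{k+1}\beta_k=\psi_k+\beta_kh_k$ there one after
another. The automorphisms $1+\epsilon h_k$ identify our deformation with the
constant one on $U\setminus y$. Use them to glue it to the constant deformation
on $\bC\setminus y$. We obtain a first order deformation of the chain of
bundles $\CW_\bullet$ on $\bC$. Since
$H^1(\bC,\End W\otimes\CO_\bC(-\infty))=0$, the deformed $\CW_n$ has a
trivialization which agrees with the given one modulo $\epsilon$ and at
$\infty$. Thus we have a deformation of the based quasiflag, with bases at $y$.
This is a tangent vector to $\widetilde Q$, and $d\mu$ takes it to $(\psi_k)$.
\end{proof}

\subsection{Kuznetsov correspondences}
\label{kuz}
For $i<j$ consider the pairs
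$(\CW_\bullet,\CW'_\bullet)\in\fQ_\dd\times\fQ_{\dd+\alpha_{ij}}$ with
$\CW'_k\subset\CW_k$ for all $k$. For $i\le k<j$ the quotient $\CW_k/\CW'_k$ has
length one and is supported in $\BA$; the other quotients vanish.
As in~\cite[3.3]{fffr}, let $\fE_{ij}$ be the closure of the set of those pairs
for which all the maps
\begin{equation}
\label{open}
\CW_{k-1}/\CW'_{k-1}\to\CW_k/\CW'_k,\qquad i<k<j,
\end{equation}
are isomorphisms. Let $\bp:\fE_{ij}\to\fQ_\dd$ and
$\bq:\fE_{ij}\to\fQ_{\dd+\alpha_{ij}}$ be the projections. Requiring in addition
that the quotients be supported at $0$, we get a correspondence
$\ul\fE{}_{ij}$ with projections $\ul\bp,\ul\bq$.

Let $\bP_{ij}\to\fQ_\dd\times\BA$ be the bundle of collections of hyperplanes
$H_k\subset F_k$, $i\le k<j$. Put $L_k=F_k/H_k$ and $H_{i-1}=F_{i-1}$ (with
$F_0=0$). The maps of the chain define an invariant section $s$ of the bundle
$\bigoplus_{i\le k<j}\Hom(H_{k-1},L_k)$ on $\bP_{ij}$. Similarly, on the bundle
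of lines $\ell\subset F_k$ they define an invariant section $s'$ of
$\Hom(\ell,F_{k+1})$.

\begin{prop}
\label{zero}
a) The section $s$ is transversal to zero, and its zero locus is $\fE_{ij}$.

b) The section $s'$ is transversal to zero, and its zero locus is the
correspondence $\fE_{k,k+1}\subset\fQ_{\dd-\alpha_{k,k+1}}\times\fQ_\dd$.

c) We have $\fE_{ij}\simeq\ul\fE{}_{ij}\times\BA$ equivariantly. The maps
$\ul\bp$ and $\bq$ are proper.
\end{prop}

\begin{proof}
a) A point of $\bP_{ij}$ over $(\CW_\bullet,y)$ amounts to a choice of
subsheaves $\CW'_k=\ker(\CW_k\to L_k)$, $i\le k<j$, of colength one at $y$.
Put $\CW'_k=\CW_k$ for the other $k$. These sheaves form a quasiflag iff $s=0$.
So the zero set $Z$ of $s$ is the closed subset of
$\fQ_\dd\times\fQ_{\dd+\alpha_{ij}}$ formed by the nested pairs whose nonzero
quotients all have the same support. The maps~\eqref{open} are the induced maps
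$L_{k-1}\to L_k$. We have to show that $s$ is transversal to zero, and that
these maps are all nonzero on a dense subset of $Z$.

Both properties are preserved by pullback along a submersion, and both can be
checked after pullback to $\widetilde Q$. By Lemma~\ref{subm} we may therefore
replace $\fQ_\dd\times\BA$ by $\bN$ with its tautological chain. Now fix the
hyperplanes, and choose bases adapted to them. The components of $s$ and the
maps $L_{k-1}\to L_k$ become pairwise distinct matrix entries, that is,
distinct coordinates on $\bN$. Both properties follow.

b) A line $\ell\subset\CW_k|_y$ amounts to a sheaf
$\CW_k\subset\CW^+_k\subset\CW_k(y)$ with $\CW^+_k/\CW_k$ of length one.
This sheaf lies in $\CW_{k+1}$ iff $s'=0$. Transversality follows as in a).

c) The isomorphism is given by the translations of $\BA$. By a),
$\ul\fE{}_{ij}$ is closed in a product of projective bundles over $\fQ_\dd$, so
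$\ul\bp$ is proper. A quasiflag which contains a based one coincides with it
near $\infty$, and so is based. Hence $\fE_{ij}$ is closed in
$\CQ_\dd\times\fQ_{\dd+\alpha_{ij}}$, and $\bq$ is proper.
\end{proof}

\subsection{The action of generators}
\label{operators}
With the convention $d_0=d_n=0$, define operators on $V$ by
$$E_{kk}|_{V_\dd}=\hbar^{-1}x_k+d_{k-1}-d_k+k-1,\qquad
E_{ij}=\bp_*\bq^*,\qquad E_{ji}=(-1)^{j-i}\bq_*\bp^*,$$
where $i<j$ and $\bp,\bq$ are the projections of $\fE_{ij}$. We abbreviate
$\ff_k=E_{k,k+1}$ and $\fe_k=E_{k+1,k}$. Define $\uE_{ij}$ and $\uE_{ji}$ in the
same way from $\ul\fE{}_{ij}$, and put $\uE_{kk}=\hbar E_{kk}$. These are the
operators of~\cite[2.6, 3.4]{fffr}. By~\eqref{push} and
Proposition~\ref{zero}c),
\begin{equation}
\label{under}
\uE_{ab}=\hbar E_{ab}\quad\text{for all }a,b.
\end{equation}

Put $P_k(u)=\prod_{a\le k}(u-p_{ka})$ and $\sigma_k=\sum_{a\le k}p_{ka}$.
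Then $E_{kk}$ is multiplication by the function
$\hbar^{-1}(\sigma_k-\sigma_{k-1})+k-1$. Let $\tau_{ka}$ be the operator which
substitutes $p_{ka}-\hbar$ for $p_{ka}$ in a function on arrays.

\begin{prop}
\label{formulas}
For $i<j$ we have
\begin{equation}
\label{Eij}
E_{ij}=\hbar^{-1}\sum_{a_i,\ldots,a_{j-1}}\ \left(\prod_{k=i}^{j-1}
\frac{\prod_{b\le k-1,\ b\ne a_{k-1}}(p_{ka_k}-p_{k-1,b})}
{\prod_{b\le k,\ b\ne a_k}(p_{ka_k}-p_{kb})}\right)
\tau_{ia_i}\cdots\tau_{j-1,a_{j-1}},
\end{equation}
where $1\le a_k\le k$ for $i\le k<j$, and $a_{i-1}=0$. For the simple roots,
\begin{equation}
\label{ef}
\ff_k=\hbar^{-1}\sum_{a\le k}\frac{P_{k-1}(p_{ka})}{P'_k(p_{ka})}\,\tau_{ka},
\qquad
\fe_k=-\hbar^{-1}\sum_{a\le k}\frac{P_{k+1}(p_{ka})}{P'_k(p_{ka})}\,
\tau_{ka}^{-1}.
\end{equation}
If a shift in these formulas takes a pattern $p$ to an array which is not a
pattern, then its coefficient vanishes at $p$.
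\end{prop}

\begin{proof}
A fixed point $c$ of $\bP_{ij}$ over $p$ lies over $0\in\BA$, and is determined
by the weights $p_{ka_k}$ of the lines $L_k$. The corresponding sheaves
$\CW'_k$ are obtained by adding $1$ to each $d_{ka_k}$. If the new array is a
pattern, then $c\in\fE_{ij}$, and Proposition~\ref{zero}a) gives the equality
of characters
$$T_c\fE_{ij}-T_p\fQ_\dd=T_0\BA+\sum_k\Hom(H_k,L_k)-\sum_k\Hom(H_{k-1},L_k).$$
The three terms on the right contribute to~\eqref{push} the factor
$\hbar^{-1}$, the denominators, and the numerators of~\eqref{Eij} respectively.
If the new array is not a pattern, then $s(c)$ is a nonzero invariant vector,
so one of the weights in the numerators is zero. This proves~\eqref{Eij} and
its special case $\ff_k$.

For $\fe_k$ apply the same argument to Proposition~\ref{zero}b). If $\ell$ has
weight $p_{ka}$, then $\eu\Hom(\ell,F_{k+1})=(-1)^{k+1}P_{k+1}(p_{ka})$ and
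$\eu\Hom(\ell,F_k/\ell)=(-1)^{k-1}P'_k(p_{ka})$.
\end{proof}

\subsection{Universal Verma module}
Let $\fU=U(\fgl_n)\otimes K$. The universal Verma module $\fV$ is the
$\fU$-module generated by a vector $1$ with the relations $E_{ij}1=0$ for $i<j$,
and $E_{kk}1=\lambda_k1$, where $\lambda_k=\hbar^{-1}x_k+k-1$. It is graded by
weights, with $E_{ji}$ raising the degree by $\alpha_{ij}$. It is simple.
Indeed, by the quadratic Casimir, a singular vector of weight $\lambda-\nu$
forces $2(\lambda+\rho,\nu)=(\nu,\nu)$, and then $\nu=0$ because the $x_k/\hbar$
are algebraically independent. The PBW theorem and~\ref{fixed} give
$\dim\fV_\dd=\dim V_\dd$.

\begin{thm}
\label{verma}
The operators $E_{ab}$ of~\ref{operators} define an action of $\fU$ on $V$.
There is a unique isomorphism of $\fU$-modules $\Psi:V\iso\fV$ with
$\Psi(1_0)=1$.
\end{thm}

\begin{proof}
The denominators in~\eqref{Eij} and~\eqref{ef} vanish on no array, so these
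formulas define operators on functions on all arrays. By
Proposition~\ref{formulas}, restriction to patterns intertwines them with the
operators on $V$. Thus we may verify relations by formal computation with
difference operators.

The relations involving the $E_{kk}$ hold by degree. We claim that
\begin{equation}
\label{comm}
[\ff_k,\fe_l]=\delta_{kl}(E_{kk}-E_{k+1,k+1}).
\end{equation}
Write~\eqref{ef} as $\ff_k=\sum_ac_{ka}\tau_{ka}$ and
$\fe_l=\sum_bc'_{lb}\tau_{lb}^{-1}$. Let $(k,a)\ne(l,b)$, and put
$t=p_{ka}-p_{lb}$. Then $c_{ka}$ depends on $p_{lb}$, and $c'_{lb}$ depends on
$p_{ka}$, only through a factor $t^\eta$. The exponent is the same in both:
$\eta=1$ if $l=k-1$, $\eta=-1$ if $l=k$, and $\eta=0$ otherwise. Both
$\tau_{ka}$ and $\tau_{lb}^{-1}$ take $t$ to $t-\hbar$, so the two summands
commute. What remains, for $l=k$, is the sum over $a$ of the functions
$c_{ka}\tau_{ka}(c'_{ka})$ and $-c'_{ka}\tau_{ka}^{-1}(c_{ka})$. They are the
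residues of
$$\hbar^{-1}\frac{P_{k-1}(u)P_{k+1}(u-\hbar)}{P_k(u)P_k(u-\hbar)}$$
at $u=p_{ka}$ and at $u=p_{ka}+\hbar$ respectively. The sum of all these
residues is the coefficient of $u^{-1}$ at infinity, namely
$\hbar^{-1}(2\sigma_k-\sigma_{k-1}-\sigma_{k+1})-1$. This proves~\eqref{comm}.

So $V$ is a module over the algebra $\widetilde\fU$ generated by
$\fe_k,\ff_k,E_{kk}$ subject to all the usual relations except those of Serre.
Consider the universal $\widetilde\fU$-module generated by a vector of weight
$\lambda$ killed by all the $\ff_k$. It is spanned by the words in the $\fe_k$
applied to this vector. So its $\lambda$-weight space is a line, and it has a
unique maximal proper submodule. The simple quotient must be $\fV$.
Hence $\fV$ is a quotient of $\widetilde\fU\cdot1_0\subset V$. Since
$\dim\fV_\dd=\dim V_\dd$, we get $V=\widetilde\fU\cdot1_0\simeq\fV$.
This gives the Serre relations and the isomorphism $\Psi$ at the same time.

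It remains to see that the matrix units of the nonsimple roots act by the
operators of the same name. Compare the summands of $E_{ij}\ff_j$ and of
$\ff_jE_{ij}$ with given indices $a_i,\ldots,a_j$. They differ only in the
factor $t=p_{ja_j}-p_{j-1,a_{j-1}}$ of $c_{ja_j}$, which is replaced by
$t+\hbar$ in the first product. So in the commutator this factor is replaced
by $\hbar$, and~\eqref{Eij} gives $[E_{ij},\ff_j]=E_{i,j+1}$.
Finally, by~\eqref{push} the operators $\bp_*\bq^*$ and $\bq_*\bp^*$ are adjoint
with respect to the nondegenerate form
$\sum_p\phi(p)\phi'(p)/\eu(T_p\fQ_\dd)$. Passing to adjoints, we get
$[\fe_j,E_{ji}]=E_{j+1,i}$.
\end{proof}

\subsection{Gelfand-Tsetlin subalgebra and Whittaker vector}
Let $\fU_k\subset\fU$ be generated by the $E_{ab}$ with $a,b\le k$.
The centers of $\fU_1,\ldots,\fU_n$ generate the {\em Gelfand-Tsetlin
subalgebra} $\fG$. A {\em Whittaker vector} is an element
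$\fv=(\fv_\dd)\in\prod_\dd\fV_\dd$ with $\fv_0=1$ and $\hbar\ff_k\fv=\fv$ for
all $k$. There is at most one, since $\fV$ has no singular vectors of nonzero
degree.

\begin{cor}
\label{diag}
a) The Whittaker vector exists, and $\fv_\dd=\Psi(1_\dd)$.

b) Every $g\in\fG$ acts on $V_\dd$ as multiplication by the class $g\cdot1_\dd$.
\end{cor}

\begin{proof}
a) By~\eqref{ef}, $\hbar\ff_k$ takes the constant function $1$ to the sum of
the residues of $P_{k-1}(u)/P_k(u)$, which is $1$.

b) Consider the functions supported on the patterns with prescribed rows
$k,\ldots,n$. By~\eqref{ef} they form a $\fU_k$-submodule. It is the module $V$
for $\fgl_k$, with scalars extended along $x_a\mapsto p_{ka}$.
By Theorem~\ref{verma} this is a Verma module, so the center of $\fU_k$ acts on
it by scalars. Thus $g$ acts as multiplication by some function on patterns,
and this function is $g\cdot1_\dd$.
\end{proof}

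\section{Integral forms}

\subsection{Renormalized enveloping algebra}
\label{forms}
Let $\uU_k\subset\fU_k$ be the $R$-subalgebra generated by
$$\hbar E_{ab}\quad(a<b\le k),\qquad E_{ab}\quad(b<a\le k),\qquad
E_{aa}-\hbar^{-1}x_a\quad(a\le k),$$
and put $\uU=\uU_n$. Let $\uG\subset\uU$ be the subalgebra generated by the
centers of $\uU_1,\ldots,\uU_n$. As $\uU_k$ spans $\fU_k$ over $K$, we have
$\uG\subset\fG$. Write $u_0\in\fV_0=K$ for the degree zero component of
$u\in\fV$. The {\em integral dual Verma module} is the graded $\uU$-submodule
$$\uV^*=\{u\in\fV:\ (au)_0\in R\ \text{for all}\ a\in\uU\}.$$
Equivalently, it is dual under the Shapovalov form to the lattice
$\uU^t\cdot1$, where $t$ is the transposition. For a comparison with the
wording of~\cite{fffr} see Remark~\ref{lattice}.

\begin{lem}
\label{stable}
The algebra $\uU$ preserves $\pV\subset V$.
\end{lem}

\begin{proof}
The diagonal generators act on each $\pV_\dd$ by integers. By
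Theorem~\ref{verma} and~\eqref{under}, the others act by $\ul\bp{}_*\ul\bq{}^*$
and $\pm\bq_*\bp^*$. The maps $\ul\bp$ and $\bq$ are proper.
\end{proof}

\subsection{Gelfand invariants}
\label{gelfand}
Let $X$ be the matrix with entries $X_{ab}=\hbar E_{ab}\in\uU$. For any
$n\times n$ matrix $B$ we write $B_k^r$ for the $r$-th power of its upper left
$k\times k$ block, extended by zeros to an $n\times n$ matrix. The Gelfand
invariant $\tr X_k^{r+1}$ is central in $\fU_k$. Modulo $\hbar\uU_k$ the block
$X_k$ is upper triangular with diagonal $x_1,\ldots,x_k$. Therefore the elements
$$g_{kr}=\frac{\tr X_k^{r+1}-x_1^{r+1}-\ldots-x_k^{r+1}}{(r+1)\hbar},\qquad
0\le r<k<n,$$
lie in $\uG$. Let $A_\dd=R[g_{kr}]\cdot1_\dd\subset\pV_\dd$ be the submodule
which they generate from $1_\dd$.

Fix an order on the $X_{ij}$, $i<j$. Let $M_1,\ldots,M_m$ be all the ordered
monomials in them which lower the degree by $\dd$. Consider the map
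$$\iota:\ V_\dd\to V_0^m=K^m,\qquad\phi\mapsto(M_1\phi,\ldots,M_m\phi).$$
It is injective. Indeed, if $\iota(\phi)=0$, then by the PBW theorem the
submodule $\fU\phi$ of the simple module $V$ has no component of degree zero.

\begin{lem}
\label{key}
$\iota(A_\dd)=R^m$.
\end{lem}

\begin{proof}
By Lemma~\ref{stable}, $\iota(A_\dd)\subset R^m$. The operator $E_{ab}$ shifts
the cohomological degree by $2(a-b)$, so all the $g_{kr}$ and all the monomials
$M_1,\ldots,M_m$ are homogeneous. Thus $\iota(A_\dd)$ is a graded submodule of
$R^m$, once the gradings of the summands are suitably shifted. By the graded
Nakayama lemma it is enough to show that it maps onto $(R/\fm)^m=\BC^m$.

Let $\fn$ be the space of strictly upper triangular matrices $Y=(Y_{ij})$.
In $\uU$ we have
\begin{equation}
\label{bracket}
\hbar^{-1}[X_{ab},X_{ij}]=\delta_{bi}X_{aj}-\delta_{aj}X_{ib}.
\end{equation}
So the entries of $X$ commute as operators on $\bar V=\pV/\fm\,\pV$, and those
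on or below the diagonal act by zero. Thus $\BC[\fn]$ acts on $\bar V$, with
$Y_{ij}$ acting as $X_{ij}$. Compute $[g_{kr},X_{ij}]$ in $\uU$ by the Leibniz
rule and~\eqref{bracket}, and then pass to $\bar V$, where the order of the
factors no longer matters. We get
$$[g_{kr},Y_{ij}]=\sum_{a,b}(Y_k^r)_{ba}(\delta_{bi}Y_{aj}-\delta_{aj}Y_{ib})
=[Y_k^r,Y]_{ij}.$$
Hence $[g_{kr},\Theta]=\xi_{kr}\Theta$ on $\bar V$ for all $\Theta\in\BC[\fn]$,
where $\xi_{kr}$ is the vector field $Y\mapsto[Y_k^r,Y]$ on $\fn$.
Let $\mathsf e_{ij}\in\fn$ be the matrix units, and let
$J=\sum_a\mathsf e_{a,a+1}$ be the Jordan block. Then
\begin{equation}
\label{units}
\xi_{kr}(J)=\sum_{a=1}^{k-r}\mathsf e_{a,a+r+1}
-\sum_{a=1}^{k-r-1}\mathsf e_{a,a+r+1}=\mathsf e_{k-r,k+1}.
\end{equation}
For $0\le r<k<n$ these vectors form a basis of $\fn$.

Let $S_\dd\subset\BC[\fn]$ be the weight space whose basis consists of
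$M_1,\ldots,M_m$, read as monomials in the $Y_{ij}$. The linear forms on $\BC^m$
which vanish on the image of $\iota(A_\dd)$ are the elements of
$$I=\{\Theta\in S_\dd:\ \Theta\bar A_\dd=0\},$$
where $\bar A_\dd$ is the image of $A_\dd$ in $\bar V$. We must show that $I=0$.

First, the elements of $I$ vanish at $J$. Indeed, by Corollary~\ref{diag}a) the
$X_{k,k+1}$ fix the constant function $1$. The $X_{ij}$ with $j>i+1$ kill it,
being proportional to their iterated commutators. So
$\Theta\cdot1_\dd=\Theta(J)$ for $\Theta\in S_\dd$.

Second, $I$ is stable under the $\xi_{kr}$. Indeed, these fields are invariant
under conjugation by diagonal matrices, so they preserve $S_\dd$.
For $\Theta\in I$ and $\phi\in\bar A_\dd$ we have
$(\xi_{kr}\Theta)\phi=g_{kr}\Theta\phi-\Theta g_{kr}\phi=0$.

Suppose that $I\ne0$, and take a nonzero $\Theta\in I$ with the least order of
vanishing at $J$. This order is positive. By~\eqref{units}, one of the
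$\xi_{kr}\Theta\in I$ vanishes at $J$ to order exactly one less.
This is a contradiction.
\end{proof}

\subsection{Cohomology rings}
Let $\uG_\dd$ be the quotient of the commutative algebra $\uG$ by the
annihilator of $\fv_\dd$.

\begin{thm}[Feigin, Finkelberg, Frenkel, Rybnikov]
\label{main}
a) The operators $\uE_{ij}$ $(i\le j)$ and $E_{ij}$ $(i>j)$ of~\ref{operators}
define an action of $\uU$ on $\pV$.

b) There is a unique isomorphism of $\uU$-modules $\Phi:\pV\iso\uV^*$ with
$\Phi(1_0)=1$. It takes $1_\dd$ to $\fv_\dd$.

c) The map $g\mapsto g\fv_\dd$ is an isomorphism $\uG_\dd\iso\uV^*_\dd$.
Its composition with $\Phi^{-1}$ is an isomorphism of $R$-algebras
$\uG_\dd\iso H^\bullet_\BT(\fQ_\dd)$.
\end{thm}

\begin{proof}
Part a) follows from Theorem~\ref{verma}, \eqref{under} and Lemma~\ref{stable}.
Identify $V$ with $\fV$ by $\Psi$, so that $1_\dd=\fv_\dd$. Then
$$A_\dd\ \subset\ \uG\cdot1_\dd\ \subset\ \pV_\dd\ \subset\ \uV^*_\dd\ \subset\
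\iota^{-1}(R^m).$$
The two middle inclusions hold because $\pV$ is $\uU$-stable and $\pV_0=R$.
The last one holds because $M_1,\ldots,M_m\in\uU$. Since $\iota$ is injective,
Lemma~\ref{key} says that the two ends coincide. So all the inclusions are
equalities.

This gives b) with $\Phi=\Psi|_{\pV}$; uniqueness follows by extending scalars
to $K$. It also gives the first assertion of c). The map $g\mapsto g\cdot1_\dd$
is multiplicative by Corollary~\ref{diag}b), which gives the second.
\end{proof}

\begin{cor}
\label{taut}
Let $\ul\CW{}_k$ be the tautological bundle of rank $k$ on $\fQ_\dd\times\bC$.
The $R$-algebra $H^\bullet_\BT(\fQ_\dd)$ is generated by the classes
$\gamma_{kl}=\int_\bC c_l(\ul\CW{}_k)$, $1\le l\le k<n$.
\end{cor}

\begin{proof}
Since $\pV_\dd=A_\dd$, this algebra is generated by the classes
$g_{kr}\cdot1_\dd$. The Verma module in the proof of Corollary~\ref{diag}b) has
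highest weight $(\hbar^{-1}p_{ka}+a-1)_{a\le k}$. By Harish-Chandra's theorem,
$\tr X_k^{r+1}/(r+1)$ acts on it by $\Pi(p_{k1},\ldots,p_{kk})$ for a symmetric
polynomial $\Pi$ over $\BC[\hbar]$. So, up to the constant $g_{kr}\cdot1_0\in R$,
the class $g_{kr}\cdot1_\dd$ is the function
$$\hbar^{-1}\bigl(\Pi(p_{k1},\ldots,p_{kk})-\Pi(x_1,\ldots,x_k)\bigr).$$
By~\eqref{push}, the elementary symmetric polynomials $e_l$ satisfy
$e_l(p_{k1},\ldots,p_{kk})=e_l(x_1,\ldots,x_k)+\hbar\gamma_{kl}(p)$.
Expressing $\Pi$ through the $e_l$, we see that the displayed function is a
polynomial in the $\gamma_{kl}$ over $R$.
\end{proof}

\begin{rem}
\label{lattice}
In~\cite[3.1]{fffr} the module $\uV^*$ is described as the Shapovalov dual of
$\uU\cdot1$. The algebra $\uU$ is not stable under transposition, and this has
to be read as in~\ref{forms}: otherwise the equality
$(\fv_{\alpha_{12}},E_{21}1)=\hbar^{-1}$ would exclude the Whittaker vector.
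There is no other possible reading. The module of {\em loc.~cit.} is meant to
be a graded $\uU$-submodule $N\subset\fV$ with $N_0=R$ which contains all the
$\fv_\dd$. Any such $N$ satisfies $A_\dd\subset N_\dd\subset\iota^{-1}(R^m)$,
and so equals $\uV^*$.
\end{rem}

\end{document}
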